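\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\TKK}{\mathfrak{T}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[The associative grace and the Clebsch--Gordan rule]{The associative grace and the Clebsch--Gordan rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Tits--Kantor--Koecher category consists of the $\sll$-modules all of whose irreducible summands are trivial or adjoint. Dotsenko and Kashuba proved that neither of these two representations occurs in degrees above one in the homology of a free associative algebra in that category. We give a short proof of their theorem, obtaining an explicit equivariant minimal resolution from the Clebsch--Gordan rule for tensoring with the two-dimensional representation. The proof needs no presentation of the algebra, no Gr\"obner basis, and no Anick resolution.
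\end{abstract}

\maketitle

\section{Introduction}

The homology of a free associative algebra or of a free Lie algebra vanishes in degrees above one. One may ask how much of this survives when the algebra carries an action of $\sll$ and is free only among the algebras whose underlying module belongs to the category $\TKK$ of direct sums of trivial and adjoint representations.

The question comes from Jordan theory. Kashuba and Mathieu \cite{KM} conjectured that the higher homology of the free Lie algebra in $\TKK$ on several copies of the adjoint representation has no trivial or adjoint summands, and showed that this would determine the characters of free Jordan algebras. Dotsenko and Kashuba \cite{DK} considered the same question for each of the ``three graces'', that is, for Lie, commutative associative, and associative algebras. The answer is negative in the commutative case \cite[Th.~3.4]{DK} and, as Dotsenko and Hentzel later found \cite{DH}, in the Lie case. In the associative case it is positive \cite[Th.~4.5]{DK}, and that theorem is the subject of this note. We write $L(n)$ for the irreducible $\sll$-module of highest weight $n$, and $T(A)$ for the tensor algebra of a vector space $A$.

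\begin{itheorem}
Let $U=L(0)\otimes A\oplus L(2)\otimes B$ be any object of $\TKK$, and let $\Ass^{\TKK}(U)$ be the free associative algebra in $\TKK$ generated by $U$. Then $H_1(\Ass^{\TKK}(U))\cong U$, and for $n\ge2$ there is an isomorphism of $\sll$-modules
\[
H_n(\Ass^{\TKK}(U))\cong L(2n)\otimes B\otimes\bigl(T(A)\otimes B\bigr)^{\otimes(n-1)}.
\]
In particular, the homology has no trivial or adjoint summands in degrees $n\ge 2$.
\end{itheorem}

The only earlier proof we know is that of \cite{DK}, which also shows that $H_n$ is a multiple of $L(2n)$ for $n\ge2$. It begins by finding defining relations of the free algebra. For $A=0$, a comparison of normal monomials with an algebra of matrices shows that these relations form a Gr\"obner basis, and the homology is found by listing the chains of the Anick resolution \cite{An} and their weights. The Gr\"obner basis and the resolution are then extended to $A\ne0$, where there are infinitely many relations and the algebra is no longer quadratic.

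We keep the algebra of matrices of \cite{DK}, but proceed in the opposite order: we compute its homology first, and only then show that it is free. The homology comes from the visibly exact sequence
\[
\cdots\to L(4)\otimes L(1)\to L(2)\otimes L(1)\to L(0)\otimes L(1)\to0,
\]
in which each map is the projection onto the irreducible summand that its source and its target have in common. Freeness then follows because the second homology, which accounts for the relations, is a multiple of $L(4)$, and relations of that type hold in every algebra in $\TKK$. All $A$ and $B$, of any dimension, are treated at once.

\section{Preliminaries and recollections}

The ground field $\kk$ has characteristic zero. By an $\sll$-module we always mean a direct sum of modules $L(n)$, and we put $L(-1)=0$. We shall use the Clebsch--Gordan rule in the form
\begin{equation}\label{eq:CG}
L(2n)\otimes L(1)\cong L(2n+1)\oplus L(2n-1),\qquad n\ge0.
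\end{equation}
The Lie algebra $\sll$ acts by commutators on the algebra of $2\times2$ matrices
\[
\Mat_2=L(1)\otimes L(1)^*=\kk1\oplus\sll .
\]
Right multiplication by a matrix affects only the factor $L(1)^*$. The standard basis $e,h,f$ of $\sll$ satisfies $2ef=1+h$ in $\Mat_2$.

\subsection{The Tits--Kantor--Koecher category}

The objects of $\TKK$ are the $\sll$-modules $U=L(0)\otimes A\oplus L(2)\otimes B$, with $\sll$ acting trivially on $A$ and $B$. An associative algebra in $\TKK$ is an object of $\TKK$ with a unital associative product on which $\sll$ acts by derivations.

The free algebra $\Ass^{\TKK}(U)$ is the quotient of $T(U)$ by the ideal generated by all submodules $L(n)$ with $n\ne0,2$. Indeed, this quotient lies in $\TKK$, and every equivariant map from $T(U)$ to an object of $\TKK$ kills those submodules. Since the isotypic components of $T(U)$ are graded by the length of tensors, so is the algebra $\Ass^{\TKK}(U)$. Its components of length $0$ and $1$ are $\kk$ and $U$.

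\subsection{Homology of augmented algebras}\label{sec:homology}

Let $R=\kk\oplus R_+$ be an augmented algebra in $\TKK$. Its homology $H_\bullet(R)=\Tor^R_\bullet(\kk,\kk)$ is the homology of the bar complex
\[
\cdots\to R_+^{\otimes3}\to R_+^{\otimes2}\to R_+\xrightarrow{0}\kk,
\]
in which $a\otimes b\mapsto ab$ and $a\otimes b\otimes c\mapsto ab\otimes c-a\otimes bc$. It is an $\sll$-module, and the \emph{truncated homology} $H_\bullet(R)^{\TKK}$ is obtained by discarding all summands other than $L(0)$ and $L(2)$.

The $\sll$-module $H_\bullet(R)$ can be computed by applying $-\otimes_R\kk$ to any equivariant resolution of $\kk$ by right $R$-modules of the form $X\otimes R$, where $X$ is an $\sll$-module. Indeed, by complete reducibility such modules are projective among $\sll$-equivariant $R$-modules, and the bar resolution is of this form. Any two projective resolutions of an object are homotopy equivalent \cite[Th.~2.2.6]{We}.

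\section{Free associative algebras}

In this section, we construct a family of finite exact complexes, assemble them into a resolution over an algebra of matrices, and identify that algebra with $\Ass^{\TKK}(U)$.

\subsection{The Clebsch--Gordan complex}

Put
\[
E_n=L(2n)\otimes\Mat_2\quad(n\ge0),\qquad Z_n=L(2n+1)\otimes L(1)^*\quad(n\ge-1).
\]
Tensoring \eqref{eq:CG} with $L(1)^*$, we get $E_n=Z_n\oplus Z_{n-1}$. Let $\delta\colon E_n\to E_{n-1}$ be the projection onto the common summand $Z_{n-1}$, with $\delta=0$ on $E_0$. As $Z_{-1}=0$, the complex
\[
E_\bullet\colon\qquad\cdots\to E_2\to E_1\to E_0\to0
\]
is exact. Its differential commutes with the action of $\sll$ and with right multiplication by matrices.

Let $C_p\subset\Mat_2$ be the span of all products of $p$ traceless matrices, so that
\[
C_0=\kk1,\qquad C_1=\sll,\qquad C_p=\Mat_2\quad(p\ge2).
\]
(The space $C_2$ contains $h^2=1$ and $[\sll,\sll]=\sll$; for larger $p$, multiply by a power of the invertible matrix $h$.) We put $C_p=0$ for $p<0$.

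\begin{proposition}\label{prop:exact}
For every $p\ge1$, the subspaces $E^{(p)}_n=L(2n)\otimes C_{p-n}$ form an exact subcomplex of $E_\bullet$.
\end{proposition}

\begin{proof}
We have $E^{(p)}_n=E_n$ for $n\le p-2$, and the only other nonzero terms are
\[
E^{(p)}_{p-1}=L(2p-2)\otimes\sll,\qquad E^{(p)}_p=L(2p)\otimes1.
\]
There are no nonzero equivariant maps $L(2p)\otimes1\to L(2p-2)\otimes1$. Hence $\delta$ sends $E^{(p)}_p$ into $E^{(p)}_{p-1}$, and we have a subcomplex.

The irreducible module $L(2p)\otimes1$ generates $E_p$ under right multiplication, and $\delta(E_p)=Z_{p-1}\neq0$. So $\delta$ is nonzero, and therefore injective, on $L(2p)\otimes1$. This is exactness in degree $p$.

Next, we claim that
\begin{equation}\label{eq:onto}
\delta\bigl(L(2n)\otimes\sll\bigr)=\delta(E_n)=Z_{n-1}\qquad\text{for all }n\ge0.
\end{equation}
Let $v$ be a highest weight vector of $L(2n)$. The weight $2n+2$ does not occur in $Z_{n-1}$, so $\delta(v\otimes e)=0$. Multiplying on the right by $2f$, we obtain
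\[
\delta(v\otimes1+v\otimes h)=0.
\]
Thus the $\sll$-submodule $\Ker\delta+L(2n)\otimes\sll$ of $E_n$ contains $v\otimes1$. It therefore contains $L(2n)\otimes1$ and is the whole of $E_n$, which proves \eqref{eq:onto}.

In degrees $n\le p-2$, our subcomplex has the same cycles as $E_\bullet$ and, by \eqref{eq:onto}, the same boundaries, so it is exact there. In degree $p-1$, again by \eqref{eq:onto}, the space of cycles has dimension
\[
\dim E^{(p)}_{p-1}-\dim Z_{p-2}=3(2p-1)-2(2p-2)=2p+1.
\]
This is also the dimension of the space of boundaries, which is a copy of $L(2p)$.
\end{proof}

\subsection{An algebra of matrices and its homology}

Fix an object $U=L(0)\otimes A\oplus L(2)\otimes B$ of $\TKK$. Choose bases of $A$ and $B$, and call their elements $A$-letters and $B$-letters. The words in these letters form a basis of $F=T(A\oplus B)$. We denote by $|w|$ the number of $B$-letters in a word $w$.

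Let $R$ be the subalgebra of $\Mat_2\otimes F$ generated by $1\otimes A\oplus\sll\otimes B\cong U$. By the definition of $C_p$, we have
\[
R=\bigoplus_w C_{|w|}\otimes w .
\]
This is an algebra in $\TKK$, graded by the length of words, and $R_+$ is the sum over nonempty words. It is the algebra that appears in \cite[Prop.~4.2 and Rem.~4.4]{DK}.

For $n\ge1$, let $W_n\cong B\otimes(T(A)\otimes B)^{\otimes(n-1)}$ be the span of the words $w$ with $|w|=n$ whose first and last letters are $B$-letters.

\begin{proposition}\label{prop:homology}
We have $H_1(R)\cong U$, and $H_n(R)\cong L(2n)\otimes W_n$ for $n\ge2$.
\end{proposition}

\begin{proof}
Consider the complex of right $R$-modules $E_\bullet\otimes F$ with the differential $\delta\otimes\mathrm{id}$, and its $R$-submodules
\[
P_n=\bigoplus_{w\text{ begins with a $B$-letter}}L(2n)\otimes C_{|w|-n}\otimes w,\qquad n\ge0.
\]
For a fixed $w$, the summands form the complex $E_\bullet^{(|w|)}$, and $|w|\ge1$. By Proposition~\ref{prop:exact}, $P_\bullet$ is an exact complex.

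Let $n\ge1$. A word $w$ that contributes to $P_n$ has at least $n$ $B$-letters. Cutting it just after the $n$-th of them, we write it uniquely as $w=w'w''$, where $w'$ is a word in $W_n$ and $w''$ is an arbitrary word. Since $|w|-n=|w''|$, the rule $v\otimes c\otimes w'w''\mapsto(v\otimes w')\otimes(c\otimes w'')$ is an equivariant isomorphism of right $R$-modules
\[
P_n\cong\bigl(L(2n)\otimes W_n\bigr)\otimes R.
\]
Likewise, sorting nonempty words by their first letter gives $R_+\cong P_0\oplus(A\otimes R)$. We have obtained an equivariant free resolution
\begin{equation}\label{eq:resolution}
\cdots\to P_3\to P_2\to P_1\oplus(A\otimes R)\to R\to\kk\to0.
\end{equation}
As explained in Section~\ref{sec:homology}, $H_\bullet(R)$ is the homology of the induced complex
\[
\cdots\to L(6)\otimes W_3\to L(4)\otimes W_2\to(L(2)\otimes B)\oplus A\to\kk .
\]
The last map is zero because $P_1\oplus(A\otimes R)$ is mapped into $R_+$. The other maps are zero because their source and target have no irreducible summand in common.
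\end{proof}

\subsection{Freeness and the main theorem}

It remains to show that $R$ is free. For that we use the classical principle that the second homology controls relations, in the way Stallings \cite{St} used it for groups.

\begin{proposition}\label{prop:free}
The homomorphism $\Ass^{\TKK}(U)\to R$ extending the identity map of $U$ is an isomorphism.
\end{proposition}

\begin{proof}
Write $Q=\Ass^{\TKK}(U)$. The homomorphism is surjective, preserves length, and is bijective in lengths $0$ and $1$. Its kernel $I$ is therefore a graded ideal contained in $Q_+^2$. Put $J=Q_+I+IQ_+$. Since $R_+=Q_+/I$, the product of $Q$ induces an equivariant surjection
\[
\mu\colon R_+\otimes R_+\to Q_+^2/J.
\]
Reducing $\mu$ modulo $I$ gives the product of $R$, so $\mu^{-1}(I/J)$ is the space of $2$-cycles of the bar complex of $R$. By associativity, $\mu$ kills the boundaries $ab\otimes c-a\otimes bc$. Hence $I/J$ is a quotient of $H_2(R)\cong L(4)\otimes W_2$.

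But $I/J$ is also a subquotient of $Q$, which contains no copy of $L(4)$. It follows that $I=Q_+I+IQ_+$. A nonzero homogeneous element of $I$ of least length cannot belong to the right-hand side, so $I=0$.
\end{proof}

\begin{theorem}
For every object $U$ of $\TKK$, we have $H_1(\Ass^{\TKK}(U))\cong U$ and
\[
H_n(\Ass^{\TKK}(U))\cong L(2n)\otimes W_n\qquad(n\ge2).
\]
Consequently, $H_n(\Ass^{\TKK}(U))^{\TKK}=0$ for all $n>1$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:homology} and~\ref{prop:free}, and note that $L(2n)$ is neither trivial nor adjoint for $n>1$.
\end{proof}

\begin{remark}
For $A=0$, the minimal resolution \eqref{eq:resolution} is linear. This recovers the Koszul property \cite[Cor.~4.3]{DK}, and shows that in this case \eqref{eq:resolution} is isomorphic to the Koszul resolution of Priddy \cite{Pr}.

For $U=L(2)$, the algebra $R\subset\Mat_2[t]$ is the universal enveloping algebra of the Heisenberg Lie superalgebra $\sll\,t\oplus\kk\,t^2$, and the formula $H_n(R)\cong L(2n)$ agrees with the cohomology of that superalgebra computed by Bai and Liu \cite{BL}. Dotsenko and Hentzel \cite{DH} used their computation to verify the conjecture of \cite{KM} for the free Jordan superalgebra on one odd generator.
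\end{remark}

\end{document}
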